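\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\psh}{PSH}

\title[Pluripolar Sets and Pluri-fine Domains]{A Short Proof that Pluripolar Sets Do Not Separate Pluri-fine Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U15, 31C40, 32U05}
\keywords{Fine topology, Pluri-fine topology, Subharmonic functions, Plurisubharmonic functions, Pluripolar sets}

\begin{document}

\begin{abstract}
El Marzguioui and Wiegerinck proved that a pluri-fine domain in $\CC^n$ stays pluri-finely connected when a pluripolar set is removed. We derive this from the Riesz decomposition, a finite covering by discs, and the mean value inequality. The proof uses no harmonic measure, no construction of paths, and no finely subharmonic functions. It also gives their description of pluri-fine neighborhoods by complex lines, and with it the local connectedness of the pluri-fine topology and their identity theorem for finely plurisubharmonic functions.
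\end{abstract}

\maketitle

\section{Introduction}

The plurisubharmonic functions on $\CC^n$, viewed as maps into $[-\infty,\infty)$, generate a topology known as the pluri-fine topology. For $n=1$ it is Cartan's fine topology, whose connectedness properties were established by Fuglede \cite{Fu71}. Their counterparts in several variables underlie the theory of finely plurisubharmonic functions, cf.~\cite{Wi}.

As in \cite{EW2}, the prefix $\FF$ marks pluri-fine notions, and an $\FF$-domain is a set that is both $\FF$-open and $\FF$-connected. Topological terms with no qualification are Euclidean.

El Marzguioui and Wiegerinck stated the following theorem in \cite{EW1} and proved it in \cite[Theorem 1.1]{EW2}.

\begin{theorem}\label{main}
For every $\FF$-domain $U\subset\CC^n$ and every pluripolar set $E\subset\CC^n$, the set $U\setminus E$ is $\FF$-connected.
\end{theorem}

Their proof first finds circles of uniform size in the slices of $U$ by complex lines, using the Beurling--Nevanlinna projection theorem. It then joins points inside these circles by polygons, and invokes the fine connectedness of segments. Together with Fuglede's theory of finely subharmonic functions, this yields an identity theorem for $\FF$-plurisubharmonic functions, from which Theorem \ref{main} is deduced. The survey \cite{Wi} follows the same route. (The subject is also treated in the book \cite{EKF}, which we have not been able to consult.)

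We replace these steps by one estimate for ordinary subharmonic functions, Lemma \ref{twopoints}. Let $u\le1$ be subharmonic in a disc. If two disjoint finely open sets cover $\{u\ge0\}$ and separate two of its points, then two disjoint \emph{Euclidean} open sets do the same. Cutting $\max\{u,0\}$ along these gives two subharmonic functions with sum at most $1$, and they cannot both be close to $1$ at nearby points. The pluripolar set is absorbed into $u$ by adding a small multiple of a function that equals $-\infty$ on it.

The same estimate describes the slices of an $\FF$-open set. The last assertion below is \cite[Theorem 1.2]{EW2}, and the corollary is the main result of \cite{EW1}.

\begin{theorem}\label{slices}
Each point $a$ of an $\FF$-open set $U\subset\CC^n$ has an $\FF$-open neighborhood $V\subset U$ such that, for every complex line $L$ meeting $V$, the set $V\cap L$ lies in a single $\FF$-component of $U\cap L$. In particular, if $C_L$ denotes the $\FF$-component of $a$ in $U\cap L$, then $\bigcup_{L\ni a}C_L$ is an $\FF$-connected $\FF$-neighborhood of $a$.
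\end{theorem}

\begin{corollary}\label{local}
The pluri-fine topology is locally connected.
\end{corollary}

In Section \ref{last} we recover the identity theorem \cite[Theorem 1.4]{EW2}, which is no longer needed for Theorem \ref{main}.

\begin{theorem}\label{identity}
An $\FF$-plurisubharmonic function on an $\FF$-domain that equals $-\infty$ on a nonempty $\FF$-open subset equals $-\infty$ everywhere.
\end{theorem}

Several of our devices have earlier sources. Cutting a subharmonic function along a splitting is the idea of \cite[Lemma 3.2]{EW1} and \cite[Lemma 4.2]{EW2}. There the cut follows the fine splitting itself, and is justified by fine potential theory and by polygonal connectedness, respectively. Minimal covers by figures with boundary in a finely open set appear in \cite[Lemma 3.2]{EW2}, which follows Fuglede \cite{Fu75}. Our Lemma \ref{cover} is of this kind, and is a close relative of the theorem of Gamelin and Lyons \cite{GL} that connected finely open sets in the plane are finely connected. The comparison of means over two overlapping discs comes from Nelson's proof of Liouville's theorem \cite{Ne}. None of these results is assumed below.

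\section{Preliminaries}

We write $\DD(a,r)$ for open discs in $\CC$, $B(a,r)$ for open balls in $\CC^n$, and $\psh(\CC^n)$ for the plurisubharmonic functions $\not\equiv-\infty$. Open sets are $\FF$-open, since $\|z-a\|^2$ is plurisubharmonic. Complex affine maps are $\FF$-continuous, since they pull plurisubharmonic functions back to plurisubharmonic functions or to $-\infty$. Hence an affine parametrization of a complex line identifies its induced topology with the fine topology of $\CC$.

Besides the mean value inequality we need two standard facts.
\begin{itemize}
\item A subharmonic function $u\not\equiv-\infty$ on $\CC$ can be written on any disc $D$ as $u(z)=h(z)+\int\log|z-w|\,d\mu(w)$, with $h$ harmonic on $D$ and $\mu$ a finite positive measure on $D$, cf.~\cite[Theorem 3.7.9]{Ra}.
\item A pluripolar set is contained in $\{\psi=-\infty\}$ for some $\psi\in\psh(\CC^n)$. This is either the definition or, if pluripolarity is defined locally, Josefson's theorem \cite{Jo}. The set $\{\psi=-\infty\}$ has Lebesgue measure zero, because $\psi$ is locally integrable.
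\end{itemize}

The next two lemmas are well known, cf.~\cite[Theorem 2.3]{BT} and \cite[Theorem 10.14]{He}. We include their short proofs.

\begin{lemma}\label{base}
Let $U\subset\CC^n$ be $\FF$-open and $a\in U$. There are $\varphi\in\psh(\CC^n)$ and $R>0$ such that
$$
\varphi(a)=3/4,\qquad \varphi\le1\ \text{on } B(a,R),\qquad B(a,R)\cap\{\varphi\ge0\}\subset U.
$$
\end{lemma}

\begin{proof}
For plurisubharmonic $u$ the sets $\{u<c\}$ are open. So, by the definition of the topology, $U$ contains a set $B(a,R)\cap\bigcap_{j=1}^m\{u_j>c_j\}$ with $u_j\in\psh(\CC^n)$ and real numbers $c_j<u_j(a)$. Multiplying by positive constants and adding constants, we arrange that $u_j(a)=-1/(4m)$ and $c_j=-2$. Decrease $R$ until every $u_j$ is negative on $B(a,R)$, and put $\varphi=1+\sum_j u_j$. At a point of the ball where $\varphi\ge0$, every $u_j$ is at least $-1$, so the point belongs to $U$.
\end{proof}

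\begin{lemma}\label{circles}
A finely open set $A\subset\CC$ contains arbitrarily small circles about each of its points.
\end{lemma}

\begin{proof}
Let the point be $0$, and take $\varphi$ and $R$ from Lemma \ref{base}. On $\DD(0,R)$ write $\varphi(z)=h(z)+\int\log|z-w|\,d\mu(w)$. Since $\varphi(0)$ is finite, $\log|w|$ is $\mu$-integrable and $\mu(\{0\})=0$. Put $\log^-t=\max\{-\log t,0\}$. As $|1-z/w|\ge\bigl|1-|z|/|w|\bigr|$, we have
$$
\varphi(z)-\varphi(0)\ge h(z)-h(0)-g(|z|),\quad\text{where}\quad
g(r)=\int\log^-\Bigl|1-\frac r{|w|}\Bigr|\,d\mu(w).
$$
Tonelli's theorem and the substitution $r=t|w|$ give
$$
\int_0^\infty g(r)\,\frac{dr}r=\mu(\CC)\int_0^2\log^-|1-t|\,\frac{dt}t<\infty .
$$
Hence $g(r_k)\to0$ for some sequence $r_k\downarrow0$. For large $k$ we get $\varphi>0$ on the circle $|z|=r_k$, which therefore lies in $A$.
\end{proof}

\section{An Estimate for Subharmonic Functions}

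Throughout this section $A_1$ and $A_2$ are disjoint finely open subsets of $\CC$.

\begin{lemma}\label{cover}
Let $K\subset A_1\cup A_2$ be compact, and let $x_1\in K\cap A_1$, $x_2\in K\cap A_2$. Then $K$ is covered by two disjoint open sets $G_1\ni x_1$ and $G_2\ni x_2$.
\end{lemma}

\begin{proof}
For $j=1,2$ and $z\in K\cap A_j$, use Lemma \ref{circles} to choose an open disc $D_z$ centered at $z$ with $\partial D_z\subset A_j$. Take it so small that it contains no point of $\{x_1,x_2\}\setminus\{z\}$. From these discs select a minimal finite cover of $K$, and let $G_j$ be the union of the selected discs with center in $A_j$. The only disc containing $x_j$ is $D_{x_j}$, so it is selected and $x_j\in G_j$.

By minimality no selected disc contains another. Thus, if two of them intersect, so do their boundary circles, and their centers lie in the same $A_j$. Therefore $G_1\cap G_2=\emptyset$.
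\end{proof}

\begin{lemma}\label{twopoints}
Let $u$ be subharmonic on $\CC$, with $u(0)>2/3$, $u(1)>2/3$, and $u(z)\le1$ for $|z|\le8$. If
$$
K=\{z:\ |z|\le8,\ u(z)\ge0\}\subset A_1\cup A_2,
$$
then $0$ and $1$ belong to the same $A_j$.
\end{lemma}

\begin{proof}
Suppose that $0\in A_1$ and $1\in A_2$. Upper semicontinuity makes $K$ compact, so Lemma \ref{cover} provides disjoint open sets $G_1\ni0$ and $G_2\ni1$ that cover $K$. On $D=\DD(0,8)$ define
$$
v_j=\begin{cases}\max\{u,0\}&\text{on } D\cap G_j,\\ 0&\text{on } D\setminus G_j.\end{cases}
$$
The set $K\cap G_j=K\setminus G_{3-j}$ is a compact subset of $G_j$, and $v_j$ vanishes outside it. So every point of $D$ has a neighborhood on which $v_j$ equals either $\max\{u,0\}$ or $0$, and $v_j$ is subharmonic. Moreover $v_j\ge0$ and $v_1+v_2\le1$. The mean value inequality on the discs $\DD(0,7)$ and $\DD(1,7)$, both contained in $D$, gives
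$$
\frac43<v_1(0)+v_2(1)\le\frac1{49\pi}\int_D(v_1+v_2)\,dx\,dy\le\frac{64}{49}<\frac43,
$$
a contradiction.
\end{proof}

\section{Splittings of $\FF$-Open Sets}

By a \emph{splitting} of a set we mean a decomposition into two disjoint, relatively $\FF$-open subsets. It \emph{separates} two points if they lie in different parts.

\begin{prop}\label{key}
Each point $a$ of an $\FF$-open set $U\subset\CC^n$ has an $\FF$-open neighborhood $V\subset U$ with the following property. Let $P=\{\psi=-\infty\}$ with $\psi\in\psh(\CC^n)$, let $x,y\in V\setminus P$ be distinct, and let $L$ be the complex line through them. Then no splitting of $(U\setminus P)\cap L$ separates $x$ and $y$.
\end{prop}

\begin{proof}
With $\varphi$ and $R$ as in Lemma \ref{base}, put
$$
V=B(a,R/17)\cap\{\varphi>2/3\}.
$$
Given $\psi$, $x$ and $y$, subtract a constant from $\psi$ so that $\psi\le0$ on $B(a,R)$. The parametrization $\ell(\zeta)=x+\zeta(y-x)$ of $L$ maps $\{|\zeta|\le8\}$ into $B(a,R)$. Since $\psi(x)$ and $\psi(y)$ are finite, for small $\eps>0$ the subharmonic function
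$$
u=(\varphi+\eps\psi)\circ\ell
$$
satisfies $u(0)>2/3$ and $u(1)>2/3$. Let $|\zeta|\le8$. Then $u(\zeta)\le1$. If moreover $u(\zeta)\ge0$, then $\varphi(\ell(\zeta))\ge0$ and $\psi(\ell(\zeta))>-\infty$, so that $\ell(\zeta)\in U\setminus P$.

The set $U\setminus P$ is $\FF$-open. Hence the parts of any splitting of $(U\setminus P)\cap L$ pull back under $\ell$ to disjoint finely open sets, and these cover $\{|\zeta|\le8,\ u\ge0\}$. By Lemma \ref{twopoints}, $x=\ell(0)$ and $y=\ell(1)$ lie in the same part.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\psi\in\psh(\CC^n)$ with $E\subset P=\{\psi=-\infty\}$. Every nonempty $\FF$-open set contains a set of positive measure: in Lemma \ref{base} the mean of $\varphi$ over $B(a,R)$ is at least $3/4$, so $B(a,R)\cap\{\varphi\ge0\}$ is not a null set. As $P$ is a null set, $U\setminus P$ is $\FF$-dense in $U$.

Suppose that $U\setminus P$ has a splitting with nonempty parts $W_1$ and $W_2$. Their $\FF$-closures cover the $\FF$-connected set $U$, so they have a common point $a\in U$. The neighborhood $V$ of $a$ from Proposition \ref{key} then contains points $x\in W_1$ and $y\in W_2$. Restricting the splitting to the line through $x$ and $y$ contradicts that proposition.

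Thus $U\setminus P$ is $\FF$-connected. So is $U\setminus E$, which lies between $U\setminus P$ and its $\FF$-closure.
\end{proof}

\begin{remark}
The set $E$ need not be $\FF$-closed. For example, by Lemma \ref{circles} the origin of $\CC^2$ is in the $\FF$-closure of $\{z_1\ne0,\ z_2=0\}$. This is why we remove $P$ first.
\end{remark}

\begin{proof}[Proof of Theorem \ref{slices}]
Let $W\subset\CC$ be finely open, and call two of its points equivalent if no splitting of $W$ separates them. By Proposition \ref{key} with $n=1$ and $\psi=0$, the equivalence classes are finely open. They are also finely connected, because a splitting of one class extends to a splitting of $W$ when all other classes are added to one of its parts. So the classes are the fine components of $W$, and in particular these components are finely open.

Now take $V$ from Proposition \ref{key}, and apply the above to $W=U\cap L$. By the proposition with $\psi=0$, all points of $V\cap L$ are equivalent, which is the first assertion. It follows that $V\subset\bigcup_{L\ni a}C_L$. This union is $\FF$-connected, since the $\FF$-connected sets $C_L$ all contain $a$.
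\end{proof}

Corollary \ref{local} follows, because Theorem \ref{slices} shows that the $\FF$-components of every $\FF$-open set are $\FF$-open.

\section{Application to Finely Plurisubharmonic Functions}\label{last}

Let $\Omega\subset\CC^n$ be $\FF$-open. Following \cite[Definition 5.1]{EW2}, an $\FF$-upper semicontinuous function $f:\Omega\to[-\infty,\infty)$ is called \emph{$\FF$-plurisubharmonic} if, for each complex line $L$ and each fine component $C$ of $\Omega\cap L$, the restriction $f|_C$ is either finely subharmonic or identically $-\infty$. We use one fact about this notion, the case $n=1$ of Theorem \ref{identity}: if such a restriction equals $-\infty$ on a nonempty finely open subset of $C$, then it equals $-\infty$ on $C$, cf.~\cite[Theorem 12.9]{Fu72}. This is the only place where fine potential theory enters the paper.

\begin{proof}[Proof of Theorem \ref{identity}]
Let $f$ be the function and $\Omega$ its domain. The $\FF$-interior $W$ of $\{f=-\infty\}$ is nonempty. Let $a\in\Omega$ lie in the $\FF$-closure of $W$. Take the neighborhood $V\subset\Omega$ of $a$ given by Theorem \ref{slices}, and fix $x\in V\cap W$.

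If $y\in V\setminus\{x\}$ and $L$ is the line through $x$ and $y$, then both points lie in one fine component $C$ of $\Omega\cap L$. Since $f=-\infty$ on the nonempty finely open set $W\cap C$, we get $f(y)=-\infty$. Hence $V\subset W$, and $a\in W$. So $W$ is both $\FF$-open and $\FF$-closed in $\Omega$, and $W=\Omega$.
\end{proof}

\begin{remark}
In \cite[Corollary 5.3]{EW2} the removed set is an $\FF$-closed subset of $\{f=-\infty\}$, for an $\FF$-plurisubharmonic $f\not\equiv-\infty$ on $U$. Such sets were later shown to be pluripolar \cite[Theorem 4.1]{EW3}, so Theorem \ref{main} covers them. The uniform lower bound for radii of circles in \cite[Proposition 4.1]{EW2} plays no role in our argument, and we do not reprove it.
\end{remark}

\end{document}
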